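\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\title{Formal vector bundles over punctured spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\cd}{\opn{cd}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\pet}{\pi_1^{\mathrm{et}}}

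\begin{document}

\begin{abstract}
Let $R$ be a power series ring in $n$ variables over $\CC$, let $\fa$ be an ideal, and let $Y$ be the punctured spectrum of $R/\fa$. We classify the vector bundles on the completion of the punctured spectrum of $R$ along $Y$, under a hypothesis that holds whenever $\cd(R,\fa)\le n-3$. They correspond to reflexive $R$-modules, locally free along $Y$, with an action of the fundamental group of a link of $R/\fa$. We deduce that Grothendieck's effective Lefschetz condition holds if and only if $\cd(R,\fa)\le n-3$ and $Y$ is simply connected. Thus cohomological dimension cannot replace the number of equations in the known algebraization theorems, and for vector bundles over $R$ the fundamental group is the only obstruction.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $R=\CC[[x_1,\dots,x_n]]$ with $n\ge 3$, its maximal ideal is $\fm$, and $U=\Spec R\setminus\{\fm\}$. We fix an ideal $\fa$ with $\dim R/\fa\ge 1$, put $Y=V(\fa)\cap U$, and let $\hU$ be the formal completion of $U$ along $Y$. The ideal need not be homogeneous or generated by convergent series, and $Y$ may have any singularities. We write $\cd(R,\fa)$ for the largest $i$ with $H^i_{\fa}(R)\ne 0$.

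A vector bundle on $\hU$ is \emph{algebraizable} if it is the completion of a vector bundle $F$ on an open set $U'$ with $Y\subseteq U'\subseteq U$. Following \cite{SGA2}, Expos\'e X, the condition $\opn{Lef}(U,Y)$ says that $\Gamma(U',F)\to\Gamma(\hU,\widehat F)$ is bijective for all such $U'$ and $F$. The \emph{effective Lefschetz condition} $\opn{Leff}(U,Y)$ says that, in addition, every vector bundle on $\hU$ is algebraizable.

Grothendieck proved $\opn{Leff}$ for principal ideals under depth hypotheses, and derived from it his local Lefschetz theorems. The hypotheses were weakened by Raynaud \cite{RA}. Faltings \cite{FA} obtained algebraization in higher codimension, under numerical bounds. A very general result of this kind is in the chapter \emph{Algebraic and Formal Geometry} of \cite{ST}. For vector bundles on $\hU$, it gives algebraization when $V(\fa)$ is cut out by $d\le n-3$ equations. That chapter leaves open whether the number of equations can be replaced by the cohomological dimension. The question is natural because the linear part of the problem is governed by this invariant: $\cd(R,\fa)\le n-3$ holds exactly when $\Gamma(\hU,\cO)=R$ and $H^1(\hU,\cO)=0$. Ogus \cite{OG} expressed such vanishing in terms of de Rham cohomology; see also \cite{DT}.

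These algebraization theorems give sufficient conditions. We determine the whole category of formal vector bundles, under the following hypothesis.

\begin{dfn}\label{dfn-adm}
The scheme $Y$ is \textbf{admissible} if it is connected, every irreducible component of $\Spec R/\fa$ has dimension at least $3$, and for every closed point $y\in Y$ the strict henselization of $\cO_{Y,y}$ has connected punctured spectrum.
\end{dfn}

We will see that $Y$ is admissible if $\cd(R,\fa)\le n-3$, and also if $\opn{depth}R/\fa\ge 3$. In Section 1 we use resolution of singularities to construct a compact space which serves as a link of $R/\fa$. Its fundamental group $\Pi$ is finitely generated, with profinite completion $\pet(Y)$. Our first main result is a non-abelian form of the theorem of Ogus.

\begin{thm}
Let $Y$ be admissible. The category of vector bundles on $\hU$ is equivalent to the category of finitely generated reflexive $R$-modules which are locally free at the points of $Y$ and carry an $R$-linear action of $\Pi$. A bundle is algebraizable if and only if the corresponding action is trivial.
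\end{thm}

This is Theorem \ref{thm-main} below. It leads to a necessary and sufficient condition, valid for every ideal:

\begin{thm}
The following are equivalent:
\begin{enumerate}
\item $\opn{Leff}(U,Y)$ holds.
\item $\cd(R,\fa)\le n-3$ and $\pet(Y)=1$.
\item $Y$ is admissible and $\pet(Y)=1$.
\end{enumerate}
\end{thm}

This is Theorem \ref{thm-leff}. In particular, $\opn{Leff}(U,Y)$ depends only on $R/\fa$, and not on its presentation. The question from \cite{ST} has a negative answer, already for the cone over the Veronese surface (Example \ref{exa-ver}). The substance of the theorem is that the fundamental group is the only obstruction. We do not treat singular ambient rings or positive characteristic.

Here is the plan of the proof. Put $A=R/\sqrt{\fa}$, and let $c_i\in A$ be the image of $x_i$. We work over the noetherian ring $A\widehat\otimes_{\CC}R=A[[x]]$. Its spectrum contains two copies of $\Spec A$: the diagonal $x=c$ and the zero section $x=0$. Modules with a connection in the $A$-direction on the completion along the zero section are representations of $\Pi$ (Section 1). On the completion along the diagonal, they are bundles on $\hU$ (Section 2). Objects of both kinds can be algebraized (Section 3), and so can be moved from one completion to the other (Section 4).

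Reduction to the diagonal is a classical device, familiar from connectedness theorems \cite{FL}. The completed tensor product is likewise used in place of the non-noetherian ordinary one in adic Hochschild theory \cite{SH}. The use of Malcev's theorem to pass from finite covers to connections is due to Grothendieck \cite{GR}.

\section{Connections on punctured spectra}

This section relates connections to representations of $\Pi$. Replacing $\fa$ by its radical, we assume that $A=R/\fa$. In Sections 1--4, $Y$ is admissible. All connections are integrable. We often use the following form of Taylor's formula.

\begin{lem}\label{lem-taylor}
Let $O$ be a $\mathbb{Q}$-algebra which is complete with respect to an ideal $(z)=(z_1,\dots,z_r)$, with commuting derivations $\partial_i$ such that $\partial_iz_j=\delta_{ij}$. Let $M$ be a $(z)$-adically complete module with compatible commuting operators $\partial_i$, and let $M^{\partial}$ be their common kernel. Then $M^{\partial}\cong M/(z)M$ and $M=M^{\partial}[[z]]$.
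\end{lem}
\begin{proof}
The operator $p=\sum_{\alpha}(-z)^{\alpha}\partial^{\alpha}/\alpha!$ is a projection onto $M^\partial$ with kernel $(z)M$, and $m=\sum_\alpha z^{\alpha}p(\partial^{\alpha}m)/\alpha!$.
\end{proof}

\begin{dfn}
A \textbf{test scheme} is a regular integral scheme $T$, projective over $A$, whose reduced closed fiber $D$ is a strict normal crossings divisor. We put $T^\circ=T\setminus D$. We call $T$ \textbf{wide} if its image in $\Spec A$ has dimension at least $2$, and \textbf{narrow} otherwise.
\end{dfn}

The divisor $D$ is connected, since $A$ is complete. By Hironaka's theorem, every projective $A$-scheme receives a map from a finite disjoint union of test schemes which is surjective over $Y$.

Let $\Omega_T$ be the sheaf of continuous differentials, that is, the quotient of $\Omega_{T/\CC}$ by the relations $dg(c)=\sum(\partial_ig)(c)\,dc_i$ for $g\in R$. It is locally free of rank $\dim T$. At a closed point of $T$, the differentials of regular parameters form a basis. A closed point $t$ of $T^\circ$ has a field of Laurent series as residue field. A basis of $\Omega_T$ at $t$ consists of the differentials of regular parameters $z$ of $\cO_{T,t}$, together with $dc_i$ for any $i$ with $c_i(t)\ne0$. The dual derivations commute, so Lemma \ref{lem-taylor} applies to $\widehat\cO_{T,t}$. In particular, a coherent sheaf with connection on $T^\circ$ is locally free.

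A connection $V$ on $T^\circ$ is \emph{regular} if at the generic point of each component of $D$ it has a lattice stable under logarithmic derivations. Let $\Sigma=\{a\in\CC: 0\le\opn{Re}a<1\}$. We recall the formal theory (\cite{GL}; \cite{AB}, Chapter I; \cite{KE}, Section 4.1). A regular connection has a unique extension to a vector bundle $\overline V$ on $T$ with logarithmic connection whose residues have eigenvalues in $\Sigma$. Over the completed local ring $\CC[[z]]$ at a closed point, with $D=\{z_1\cdots z_r=0\}$, this extension has a basis in which
\begin{equation}\label{eqn-euler}
\nabla=d+\sum_{i\le r}A_i\,dz_i/z_i,
\end{equation}
with commuting constant matrices $A_i$. Regularity is preserved by tensor products, duals and pullbacks.

The next proof adapts the intersection-theoretic argument of Andr\'e \cite{AN}, Section 5.

\begin{prop}\label{prop-regular}
If $T$ is wide, every vector bundle with connection on $T^\circ$ is regular.
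\end{prop}
\begin{proof}
Let $V$ be the bundle and $D_i$ the components of $D$. By the Turrittin--Levelt theorem, over a finite extension of the completed function field at $D_i$, the connection is a sum of regular connections twisted by forms $d\psi$. Let $\rho_i\in\mathbb{Q}_{\ge0}$ be the largest pole order of these $\psi$. We must show that $G=\sum\rho_iD_i$ is zero. Choose $m>0$ with $mG$ integral.

Suppose $\rho_i>0$, and choose coordinates at a closed point of $D_i$, with $D_l=\{z_l=0\}$. On the cover obtained by adjoining the $z_l^{1/m}$, put $f=\prod z_l^{\rho_l}$. At each generic point of the boundary there are arbitrarily large lattices stable under all $f\nabla_\theta$ with $\theta$ logarithmic. Hence these operators generate a coherent sheaf from any coherent extension of $V$. Let $\Lambda$ be its reflexive hull.

The operator $f\nabla_{z_i\partial_i}$ acts linearly on $\Lambda/z_i^{1/m}\Lambda$, a torsion-free sheaf on a regular scheme. So its characteristic polynomial has regular coefficients. This polynomial does not depend on the stable lattice used at the generic point, so its roots are the restrictions of the functions $-\rho_if\psi$. Now $f^m$ is a local equation of $mG$. Therefore the $k$-th elementary symmetric function of the restrictions of the $f^m\psi^m$ defines a global section of $\cO(kmG)|_{D_i}$. It is nonzero for some $k>0$.

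Let $H$ be ample and $e=\dim T$, and put $q_{il}=D_i\cdot D_l\cdot H^{e-2}$. We have shown that $\sum_lq_{il}\rho_l\ge0$ whenever $\rho_i>0$. It remains to see that $q$ is negative definite. Choose $g\in\fm$ nonzero on $T$, and write $\opn{div}g=\sum a_lD_l+Z$, where $a_l>0$ and $Z$ is effective with no component in $D$. Since $T$ is wide, $Z\neq0$, so $Z$ meets $D$. Thus the numbers $b_i=\sum_lq_{il}a_l$ are nonpositive and not all zero. The assertion follows from the connectedness of $D$ and the identity
\[
q(\xi)=\sum_i b_i\xi_i^2/a_i-\sum_{i<l}q_{il}a_ia_l(\xi_i/a_i-\xi_l/a_l)^2.\qedhere
\]
\end{proof}

Let $L_T$ be the Kato--Nakayama space of $D$ with the logarithmic structure induced from $(T,D)$; see \cite{KN}. Its points are pairs $(t,\chi)$, where $t\in D(\CC)$ and $\chi:\cO_T(*D)_t^\times\to S^1$ is a homomorphism with $\chi(g)=g(t)/|g(t)|$ for $g\in\cO_{T,t}^\times$. Locally it is the boundary of the real oriented blow-up of $\CC^{\dim T}$ along coordinate hyperplanes. So it is a compact topological manifold, functorial in $T$. Deligne's construction \cite{DE} gives the following.

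\begin{prop}\label{prop-rh}
Regular connections on $T^\circ$ and finite-dimensional complex local systems on $L_T$ form equivalent tensor categories, compatibly with pullback along maps of test schemes.
\end{prop}
\begin{proof}
Each thickening $mD$ is projective over $\CC$. Let $\widehat\cO=\varprojlim\cO_{mD}^{\mathrm{an}}$. Coordinates identify this sheaf locally with the completion of the sheaf of holomorphic functions along $z_1\cdots z_r=0$.

The normal form (\ref{eqn-euler}) holds locally over $\widehat\cO$. Indeed, modulo $z_i^m$, the formal change of basis is a formal horizontal section of a holomorphic bundle with logarithmic connection on a polydisc in $\{z_i=0\}$, and the polydisc is independent of $m$. Such a section converges on the polydisc.

On $L_T$, let $\cN$ be the sheaf obtained from $\widehat\cO(*D)$ by adjoining $\log z_i$ and $z_i^a$ for $i\le r$ and $a\in\CC$. Units of $\widehat\cO$ locally have logarithms, so $\cN$ is independent of coordinates and functorial. Its horizontal sections are the constants. Put $\opn{Sol}V=(V\otimes\cN)^{\nabla}$. By (\ref{eqn-euler}), this is a local system with local monodromies $\exp(-2\pi\sqrt{-1}A_i)$, and $\opn{Sol}V\otimes\cN=V\otimes\cN$. Hence $\opn{Sol}$ commutes with tensor products, duals and pullbacks.

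The only integer in $\Sigma$ is $0$, so the local monodromy invariants are $\bigcap\ker A_i$. Thus global sections of $\opn{Sol}V$ are horizontal sections of $\overline V\otimes\widehat\cO$. By GAGA and the theorem on formal functions, these come from $T$. Applied to $\mathcal{H}om$, this proves full faithfulness.

Conversely, given a local system, take the logarithms $A_i$ of its local monodromies, normalized as above with eigenvalues in $\Sigma$. The models (\ref{eqn-euler}) glue by the same calculation of invariants. GAGA and Grothendieck's existence theorem algebraize the resulting bundle. They also algebraize its connection, viewed as a splitting of the logarithmic jet sequence.
\end{proof}

We now fix finite disjoint unions of test schemes $T_0,T_1,T_2$. For $T_0$ we take resolutions of the irreducible components of $\Spec A$; these are wide. We choose $T_1\to T_0\times_AT_0$ surjective over $Y$, and regard points of $T_1$ as edges, with endpoint maps $p_1,p_2$. We choose $T_2$ mapping, surjectively over $Y$, to the scheme of triples of edges $t\to t'$, $t'\to t''$, $t\to t''$.

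A \emph{descent datum} is an object $V$ over $T_0$ with an isomorphism $\varphi:p_1^*V\to p_2^*V$ over $T_1$ satisfying the cocycle condition over $T_2$. If $V$ has a connection, $\varphi$ is required to be horizontal. A section $\sigma$ is \emph{compatible} if $\varphi p_1^*\sigma=p_2^*\sigma$. By the cocycle condition, the value of $\varphi$ at a geometric point of $T_1^\circ$ depends only on its endpoints $t,t'$. We denote it by $\varphi_{t,t'}$.

Let $L$ be obtained by gluing the spaces $L_{T_i}\times\Delta^i$, $i\le 2$, along the face maps, and put $\Pi=\pi_1(L)$. This group is finitely generated. We will not need to compare different choices of the $T_i$.

\begin{cor}\label{cor-rh}
The space $L$ is connected, and the profinite completion of $\Pi$ is $\pet(Y)$. There is an exact tensor equivalence $\Phi$ from finite-dimensional representations of $\Pi$ to descent data of vector bundles with connection on $T_\bullet^\circ$.
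\end{cor}
\begin{proof}
By Propositions \ref{prop-regular} and \ref{prop-rh}, these descent data correspond to local systems on $L$. Now pass to commutative algebra objects with nondegenerate trace form. A finite \'etale algebra has a unique connection compatible with its product. So finite covers of $L$ correspond to descent data of finite \'etale covers. By proper descent (\cite{SGA1}, IX.3.2 and IX.4.12), these are the finite \'etale covers of $Y$. Since $Y$ is connected, so is $L$.
\end{proof}

\section{Formal vector bundles as descent data}

We next describe bundles on $\hU$ by means of the diagonal. Put $w_i=x_i-c_i$, so that $A[[x]]=A[[w]]$. For a test scheme $T$, let
\[
\overline W_T=T\times_A\Spec A[[x]],\qquad W_T=T^\circ\times_A\Spec A[[x]].
\]
The closed points of $\overline W_T$ are those of $D$, and its completed local rings there are $\CC[[z,x]]$. Hence $\overline W_T$ is regular and integral, and it is flat over $R$ through the variables $x$.

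The letter $u$ will stand for either of the sequences $w$ and $x$. The completion of $W_T$ along $u=0$ is the formal scheme $T^\circ[[u]]$. The differential of $T$ extends to $d:\cO_{W_T}\to\cO_{W_T}\otimes\Omega_T$, with $dx_i=0$ and so $dw_i=-dc_i$. Connections on $W_T$ and $T^\circ[[u]]$ always refer to this $d$.

The Taylor expansion $\tau(g)=g(c+w)$ defines maps $T^\circ[[w]]\to Y[[w]]\to\hU$, whose composite we call $\pi$. Since $d\circ\tau=0$, every pullback $\pi^*E$ has a canonical connection.

\begin{thm}\label{thm-descent}
The functor $\pi^*$ is an equivalence from vector bundles on $\hU$ to descent data of vector bundles with connection on $T_\bullet^\circ[[w]]$.
\end{thm}
\begin{proof}
It suffices to prove this over each affine open set $\Spec S$, where $S=R[1/f]$ and $f\in\fm$. We restrict everything to this set. Let $\cM$ be a descent datum of rank $r$. Let $K_j(\cM)$ consist of the compatible sections $\sigma$ of $\cM/(w)^j\cM$ with $\nabla\sigma\equiv0$ modulo $(w)^{j-1}$. Through $\tau$, this is the kernel of an $S$-linear map of finite $S$-modules. In particular $K_j=K_j(\cO)$ is a finite $S/\fa^j$-algebra.

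\emph{Step 1: the formal neighborhood of a fiber.} Let $y\in Y\cap\Spec S$ be closed. Choose a finite \'etale local extension $S'$ of $\widehat{S_y}$, with residue field $\kappa$, such that $T_0$ has a $\kappa$-point $t_0$ over $y$. Let $\mathfrak{T}_i$ be the completion of $T_i\times_A\Spec S'/\fa S'$ along its closed fiber. By flat base change and formal functions, $K_j(\cM)\otimes_SS'$ is given by the same definition over $\mathfrak{T}_\bullet$.

We claim that restriction to $t_0$ is a bijection from the horizontal compatible sections of $\cM$ on $\mathfrak{T}_0[[w]]$ to the horizontal elements of the $\kappa[[w]]$-module $\cM(t_0)$. A compatible section vanishing at $t_0$ vanishes at every closed point. If it is horizontal, it is then zero by Lemma \ref{lem-taylor}.

For surjectivity, let $\sigma_0\in\cM(t_0)$ be horizontal, and put $\sigma(t)=\varphi_{t_0,t}\sigma_0$ at geometric points of the fiber. Blowing up $T_0^\circ$ over $y$ does not change the sections in question. So, to construct $\sigma$, we may assume that the reduced fiber is a strict normal crossings divisor $\bigcup F_a$.

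For each $a$, there is a smooth projective $\kappa$-variety $Z$ mapping onto $F_a$, together with a family of edges from $t_0$ to the image points. On $Z$, the section $\varphi\sigma_0$ is horizontal and constant on the fibers over $F_a$. As $F_a$ is normal and the characteristic is zero, it descends to a horizontal section on $F_a$. By Lemma \ref{lem-taylor}, this extends uniquely to a horizontal section on the formal neighborhood of $F_a$.

By the same lemma, these extensions agree in the completed local rings at closed crossing points. If $z_a$ are local equations of the $F_a$, the map $\cO/(\prod z_a^m)\to\prod\cO/(z_a^m)$ is injective, and membership in its image can be tested after completion. So the extensions glue. The two pullbacks of the resulting section to $\mathfrak{T}_1$ are horizontal and agree at all closed points, so they are equal. This proves the claim.

Choose $i$ with $c_i(y)\ne0$. The connection on $\kappa[[w]]$ is given by the derivation $\partial=\partial/\partial c_i$, and $\partial(-w_i)=1$. The map $\tau$ induces an isomorphism $S'\to\kappa[[w]]/(w_i)$, since it does so on residue fields and cotangent spaces. Lemma \ref{lem-taylor} shows that $\kappa[[w]]^{\partial}=\tau(S')$, and that $\cM(t_0)$ has a horizontal basis. By the claim,
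\begin{equation}\label{eqn-limit}
\varprojlim_j(K_j\otimes_SS')=S',
\end{equation}
and $\cM$ has a horizontal compatible basis on $\mathfrak{T}_0[[w]]$.

Since $y$ was arbitrary, $K_j(\cM)$ is a projective $K_j$-module of rank $r$. Its pullback is $\cM/(w)^j\cM$, and $K_{j+1}(\cM)\otimes_{K_{j+1}}K_j=K_j(\cM)$.

\emph{Step 2: the map $\{S/\fa^j\}\to\{K_j\}$ is an isomorphism of pro-rings.} If $g\in S$ maps to zero in $K_j$, then all its derivatives of order less than $j$ lie in $\fa S$. So $g$ lies in the symbolic power $\fa^{(j)}S$. Since $\fa^{(nj)}\subseteq\fa^j$ by \cite{HH}, the kernels are pro-zero.

For the cokernels, fix $j$, and let $Q_l$ be the image of $K_l$ in $K_j/\tau(S)$ for $l\ge j$. In an inverse system of finite modules over a complete local ring, the image of the limit in a given term is the intersection of the images of the higher terms, by linear compactness. So (\ref{eqn-limit}) gives $\bigcap_l(Q_l\otimes_S S')=0$ for every $y$.

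Suppose that no $Q_l$ is zero. Their supports stabilize; let $\eta$ be a generic point of the stable support. The lengths of the $(Q_l)_\eta$ are constant for $l\ge l_0$, so none of the modules $Q_{l_0}/Q_l$ has $\eta$ in its support. By countable prime avoidance in $R$, the point $\eta$ specializes to a closed point $y$ of $\Spec S$ outside all these supports. At $y$, the chain $Q_l\otimes_S S'$ is eventually constant and nonzero, a contradiction.

By the two steps, $\varprojlim K_j(\cM)$ is a finite projective module over $\varprojlim S/\fa^j$, with pullback $\cM$. For $\cM=\pi^*E$ it is the module of sections of $E$. This gives a quasi-inverse to $\pi^*$.
\end{proof}

\section{Algebraization over the completed tensor product}

The results of this section hold for both $u=w$ and $u=x$. We use two cases of Grothendieck's finiteness theorem (\cite{SGA2}, Expos\'e VIII). Let $B$ be a complete local domain with punctured spectrum $Y_B$. If $\dim B\ge2$, then $H^0(Y_B,F)$ is a finite $B$-module for $F$ coherent and torsion-free. If $B$ is normal and $\dim B\ge3$, then $H^1(Y_B,F)$ is a finite $B$-module for $F$ a vector bundle.

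\begin{lem}\label{lem-lef}
Let $M$ be a reflexive coherent sheaf on $W_T$. The map $\Gamma(W_T,M)\to\Gamma(T^\circ[[u]],\widehat M)$ is injective. If $T$ is wide, it is bijective.
\end{lem}
\begin{proof}
Injectivity follows from Krull's intersection theorem. An ample line bundle on $T$ is ample on $W_T$. Dualizing a presentation of $M^\vee$, we write $M$ as the kernel of a map between sums of line bundles pulled back from $T$. By left exactness we may assume that $M$ is the pullback of a line bundle $F$. The map is then
\[
\Gamma(T^\circ,F)\otimes_AA[[u]]\to\Gamma(T^\circ,F)[[u]].
\]
If $T$ is wide, then $\Gamma(T^\circ,F)$ is a finite $A$-module, so this map is bijective.
\end{proof}

The next lemma uses Grothendieck's Mittag-Leffler argument; compare \cite{SGA2}, Expos\'e IX, and \cite{ST}.

\begin{lem}\label{lem-alg}
Let $B$ be a normal complete local domain of dimension at least $3$, and let $\cE$ be a coherent sheaf on $Y_B[[u]]$. Suppose that $H^0(Y_B,\gr\cE)$ and $H^1(Y_B,\gr\cE)$ are finite $B[u]$-modules, for the $(u)$-adic filtration. Then $\cE$ is the completion of the sheaf associated to a finite $B[[u]]$-module.
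\end{lem}
\begin{proof}
We first show that a coherent sheaf $\mathcal{F}$ is globally generated if it has a $(u)$-stable filtration $F^j$ with $H^1(\gr\mathcal{F})$ finite over $B[u]$. The images of the boundary maps $\delta_j:H^0(\mathcal{F}/F^j)\to H^1(\gr^j\mathcal{F})$ form a graded submodule. Say it is generated in degrees at most $e$.

Let $j>e$ and $s\in H^0(\mathcal{F}/F^j)$. Then $\delta_js=\delta_j(\sum u^\alpha s_\alpha)$ with $|\alpha|\ge j-e$ and $s_\alpha\in H^0(\mathcal{F}/F^{j-|\alpha|})$. So $s$ lifts to level $j+1$ after a change lying in $F^{j-e}$. Iterating, $s$ is congruent modulo $F^{j-e}$ to a global section. Since $Y_B$ is quasi-affine, each $\mathcal{F}/F^j$ is globally generated. By Nakayama's lemma, so is $\mathcal{F}$.

We thus get a surjection $\cO^a\to\cE$. Give its kernel $\mathcal{F}$ the induced filtration, which is stable by Artin--Rees. The exact sequence
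\[
H^0(\gr\cE)\to H^1(\gr\mathcal{F})\to H^1(Y_B,\cO)[u]^a
\]
shows that $\mathcal{F}$ is globally generated too. So $\cE$ is the cokernel of a matrix over $\Gamma(Y_B[[u]],\cO)=B[[u]]$.
\end{proof}

\begin{lem}\label{lem-conn}
Let $M$ be a coherent sheaf with connection on $W_T$.
\begin{enumerate}
\item If $M$ is reflexive, so is its pullback along any map of test schemes $T'\to T$.
\item If $M/(x)M=0$, then $M=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $p'$ be a closed point of $W_{T'}$, with image $p\in W_T$. Its closure in $\overline W_{T'}$ is one-dimensional and finite over $A$. So $p'$ and $p$ lie over closed points $t'\in T'^\circ$ and $t\in T^\circ$. Let $z'$ and $z$ be regular parameters at these points. Lemma \ref{lem-taylor} gives $\widehat\cO_p=O[[z]]$ and $\widehat M_p=M_0[[z]]$, with $O$ regular and $M_0$ reflexive over $O$.

The fiber of $W_{T'}$ over $t'$ is \'etale over the fiber of $W_T$ over $t$. So regular parameters of $O$, together with $z'$, are regular parameters of $\widehat\cO_{p'}$. Thus $O\to\widehat\cO_{p'}$ is flat, and $M_0\otimes_O\widehat\cO_{p'}$ is reflexive.

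(2) Suppose $M\ne0$. The annihilator of $M$ is stable under the derivations of $T$. So is the ideal of the schematic closure of its zero scheme in $\overline W_T$. Complete at a closed point of this closure. By Lemma \ref{lem-taylor}, we get a proper ideal of $\CC[[z,x]]$ generated by elements of $\CC[[x]]$. It is contained in $(x)$. Hence the support of $M$ contains the generic point of $\{x=0\}$.
\end{proof}

Suppose $T$ is narrow. Then $\Gamma(T,\cO)\cong\CC[[s]]$, and $T^\circ$ is a smooth projective geometrically connected variety over $K=\CC((s))$. We have $W_T=T^\circ\times_K\Spec P_K$, where $P_K=\CC[[s,x]][1/s]$. The ideal $(u)\subset P_K$ is maximal, and the completion is $K[[u]]$.

\begin{lem}\label{lem-narrow}
Let $T$ be narrow, and let $M$ be a torsion-free coherent sheaf with connection on $W_T$. Suppose that $\widehat M$ is the pullback of a finite $K[[u]]$-module $\cE_K$ whose elements are killed by the derivations of $T^\circ$ over $K$. Then $M=\cO_{T^\circ}\otimes_KM'$, where $M'=\Gamma(W_T,M)\subseteq\cE_K$.
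\end{lem}
\begin{proof}
The $P_K$-module $M'$ is finite and torsion-free, with completion $\cE_K$ by formal functions. So $\cO_{T^\circ}\otimes_KM'\to M$ commutes with the derivations over $K$ and is bijective along $u=0$. It is therefore injective. Since $T^\circ$ is proper, its cokernel is killed by some nonzero $h\in P_K$.

Now $hM$ is a subsheaf of the trivial connection $\cO_{T^\circ}\otimes_KM'$, stable under derivations over $K$. Such a subsheaf is $\cO_{T^\circ}\otimes_KM''$ for a subspace $M''$. Hence $M\cong hM$ is generated by global sections, and the map is surjective.
\end{proof}

The last condition in Definition \ref{dfn-adm} enters in the following result.

\begin{prop}\label{prop-alg}
Let $\cE$ be a coherent sheaf on $Y[[u]]$. Assume:
\begin{enumerate}
\item Its pullback $\cE_0$ to $T_0^\circ[[u]]$ is reflexive, and has a connection for which the tautological isomorphism $\varphi$ over $T_1$ is horizontal.
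\item For every test scheme $T\to T_0$, the derivations of $T$ over $A$ kill the pullbacks of local sections of $\cE$.
\item For the normalization $B$ of each irreducible component of $\Spec A$, the pullback of $\cE$ to $Y_B[[u]]$ satisfies the hypothesis of Lemma \ref{lem-alg}.
\end{enumerate}
Then $(\cE_0,\varphi)$ is the completion of a descent datum of reflexive coherent sheaves with connection on $W_{T_\bullet}$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem-alg}, pull back to $W_{T_0}$, and take the reflexive hull. This gives a reflexive sheaf $M$ with $\widehat M=\cE_0$. A connection is a splitting of the first jet sequence $0\to M\otimes\Omega\to J(M)\to M\to0$, whose terms are reflexive. So by Lemma \ref{lem-lef}, the connection of $\cE_0$ comes from one on $M$. It remains to algebraize $\varphi$, since horizontality and the cocycle condition can be checked after completion.

Let $K$ be a finite extension of the residue field of a closed point of $Y$, and let $y$ denote the resulting $K$-point. A $K$-point $t$ of $T_0^\circ$ over $y$ extends to a map of test schemes $\Spec\CC[[s]]\to T_0$. By Lemma \ref{lem-conn}(1), the pullback $M_t$ is a reflexive $P_K$-module. It is therefore a submodule of its completion $\cE_y$.

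We claim that $M_t\subseteq\cE_y$ depends only on $y$. To prove this we may enlarge $K$. Let $\widetilde Y$ be the normalization of $Y$.

Suppose first that $t$ and $t'$ have the same image in $\widetilde Y$. The geometric fiber of $T_0^\circ\to\widetilde Y$ is connected. After enlarging $K$, each of its irreducible components is the image of $T^\circ$ for a narrow test scheme $T$ with field of constants $K$. By Lemmas \ref{lem-conn}(1) and \ref{lem-narrow}, the submodule $M_t$ is constant on each component. So $M_t=M_{t'}$, and we may write $M_b$, where $b\in\widetilde Y(K)$ is the image of $t$.

The geometric points $b$ over $y$ correspond to the irreducible components of the strict henselization of $Y$ at $y$. Its punctured spectrum is connected. So it suffices to compare points $b,b'$ whose components meet away from the closed point. Then $(b,b')$ lies on an irreducible component $Z$ of $\widetilde Y\times_Y\widetilde Y$ whose image in $Y$ has positive dimension. Choose a test scheme $T\to T_0\times_AT_0$ such that $T^\circ$ maps onto $Z$. It is wide. By Lemmas \ref{lem-conn}(1) and \ref{lem-lef}, the identification of the two pullbacks of $\cE_0$ comes from an isomorphism of the two pullbacks of $M$. Restricting to a point over $(b,b')$ gives $M_b=M_{b'}$. This proves the claim.

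On a wide component of $T_1$, the map $\varphi$ and its inverse algebraize by Lemma \ref{lem-lef}. On a narrow component, Lemma \ref{lem-narrow} writes $p_1^*M$ and $p_2^*M$ as pullbacks of two submodules of $\cE_K$. These submodules are equal by the claim.
\end{proof}

\section{Classification of formal vector bundles}

We now compare the two completions. Let $\cC$ be the category of descent data of reflexive coherent sheaves with connection on $W_{T_\bullet}$. Let $\cC_u$ be the category of descent data of coherent sheaves with connection on $T^\circ_\bullet[[u]]$. The completion functors $\cC\to\cC_u$ are fully faithful. This follows from Lemma \ref{lem-lef}, using bijectivity on $T_0$ and injectivity on $T_1$.

By a $\Pi$-module we mean a finite $R$-module with an $R$-linear action of $\Pi$. Since $dx_i=0$, each quotient of an object of $\cC_x$ by $(x)^j$ is a descent datum of connections with an action of $R/\fm^j$. So by Corollary \ref{cor-rh},
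\[
\Phi(N)=\varprojlim\Phi(N/\fm^jN)
\]
defines an equivalence from $\Pi$-modules to $\cC_x$.

\begin{lem}\label{lem-fitting}
Let $N$ be a $\Pi$-module.
\begin{enumerate}
\item $\Phi(N)$ is reflexive if and only if $N$ is reflexive.
\item Suppose $M\in\cC$ has $(x)$-adic completion $\Phi(N)$. Then $M$ is locally free along $w=0$ if and only if $N$ is locally free at the points of $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $t$ be a closed point of $T_0^\circ$. The functor $\rho\mapsto\Phi(\rho)(t)$ is a fiber functor on representations of $\Pi$. So it becomes isomorphic to the forgetful functor over some field extension $k$ of $\kappa(t)$; see \cite{DM}, Theorem 3.2. Applying this to the modules $N/\fm^jN$ gives
\[
\Phi(N)(t)\otimes_{\kappa(t)[[x]]}k[[x]]\cong N\otimes_Rk[[x]].
\]
Both ring extensions are faithfully flat. By Lemma \ref{lem-taylor}, the completed stalk of $\Phi(N)$ at $t$ is $\Phi(N)(t)[[z]]$. This proves (1). It also shows that the Fitting ideals of $\Phi(N)$ are extended from those of $N$.

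In (2), the ideals $I=\opn{Fitt}_r(M)$ and $J=\opn{Fitt}_r(N)\cO_{W_{T_0}}$ therefore agree along $x=0$, for every $r$. Both are stable under derivations, because $M$ has a connection. Lemma \ref{lem-conn}(2), applied to $(I+J)/I$ and $(I+J)/J$, gives $I=J$. Thus the non-free locus of $M$ is the preimage of that of $N$. The image of $\{w=0\}$ in $\Spec R$ is $Y$, which gives (2).
\end{proof}

\begin{lem}\label{lem-image}
If $N$ is a reflexive $\Pi$-module, then $\Phi(N)$ is the completion of an object of $\cC$.
\end{lem}
\begin{proof}
Let $\rho$ be a finite-dimensional representation of $\Pi$. By Theorem \ref{thm-descent}, we have $\Phi(\rho)[[w]]=\pi^*E_\rho$ for a vector bundle $E_\rho$ on $\hU$. Put $\Psi(\rho)=E_\rho|_Y$. Its pullback to $T_\bullet^\circ$ is $\Phi(\rho)$, so $\Psi$ is an exact functor. Derivations of a test scheme over $A$ kill $w$, and hence they kill the sections of $\Psi(\rho)$.

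It follows that $\cE=\varprojlim\Psi(N/\fm^jN)$ is a coherent sheaf on $Y[[x]]$ with pullback $\Phi(N)$. It satisfies conditions (1) and (2) of Proposition \ref{prop-alg}, by Lemma \ref{lem-fitting}(1). Also $\gr\cE=\Psi(\gr N)$, where $\Psi$ is applied in each degree.

For condition (3), let $G$ be any finite graded $\CC[x]$-module with a $\Pi$-action, and put $h^i(G)=H^i(Y_B,\Psi(G))$. We show that $h^0(G)$ and $h^1(G)$ are finite over $B[x]$. The module $G$ has a finite equivariant filtration whose quotients are torsion-free over graded domains $P=\CC[x]/\mathfrak{p}$. So we may assume that $G$ is torsion-free over $P$. Finitely many graded pieces generate $\opn{Hom}_P(G,P)$. Dualizing gives an exact sequence
\[
0\to G\to G'\to G''\to0,
\]
where $G'$ is a finite sum of shifts of modules $\rho\otimes_\CC P$. The modules $h^i(\rho\otimes P)=H^i(Y_B,\Psi(\rho))\otimes_\CC P$ are finite for $i\le1$. By left exactness, $h^0$ is finite for every $G$. The exact sequence $h^0(G'')\to h^1(G)\to h^1(G')$ then gives the same for $h^1$.
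\end{proof}

\begin{thm}\label{thm-main}
Let $Y$ be admissible. There is an $R$-linear equivalence between vector bundles on $\hU$ and reflexive $\Pi$-modules which are locally free at the points of $Y$. A module $N$ with trivial action corresponds to its completion $\widehat N$ along $Y$. In particular, a bundle is algebraizable if and only if the action is trivial.
\end{thm}
\begin{proof}
Let $\cC'\subseteq\cC$ consist of the objects that are locally free along $w=0$. By Lemmas \ref{lem-fitting} and \ref{lem-image}, $(x)$-adic completion identifies $\cC'$ with the stated category of $\Pi$-modules.

Let $E$ be a vector bundle on $\hU$. Its pullback to $Y[[w]]$ has associated graded sheaf $E|_Y\otimes_\CC\CC[w]$. So it satisfies the hypotheses of Proposition \ref{prop-alg}, and $\pi^*E$ is the completion of an object of $\cC'$. By Theorem \ref{thm-descent}, $(w)$-adic completion identifies $\cC'$ with the category of vector bundles on $\hU$.

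If $N$ has trivial action, its pullback along the flat maps $W_{T_i}\to\Spec R$ is an object of $\cC'$. Its two completions are $\Phi(N)$ and $\pi^*\widehat N$. Finally, every vector bundle on an open neighborhood of $Y$ extends to a reflexive $R$-module.
\end{proof}

Recall Malcev's theorem: a finitely generated subgroup of $\opn{GL}_r(\CC)$ is residually finite.

\begin{cor}\label{cor-finite}
Let $Y$ be admissible.
\begin{enumerate}
\item Isomorphism classes of line bundles on $\hU$ correspond bijectively to homomorphisms $\Pi\to R^\times$.
\item Suppose $\pet(Y)$ is finite. Then every vector bundle on $\hU$ is isomorphic to $\bigoplus_\rho E_\rho\otimes\widehat{N_\rho}$, where $\rho$ runs over the irreducible representations of $\pet(Y)$. The $N_\rho$ are reflexive $R$-modules, locally free along $Y$, and unique up to isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
Reflexive $R$-modules of rank one are free, which gives (1). For (2), the image of $\Pi$ in each $\opn{GL}(N/\fm^jN)$ is residually finite. So the action on $N$ factors through the finite group $\pet(Y)$, and $N=\bigoplus\rho\otimes N_\rho$. The tensor product of the pullbacks of $\Phi(\rho)$ and $N_\rho$ is an object of $\cC$ with completions $\Phi(\rho\otimes N_\rho)$ and $\pi^*(E_\rho\otimes\widehat{N_\rho})$.
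\end{proof}

\section{The effective Lefschetz condition}

We now drop the assumption that $Y$ is admissible. By local duality, $\varprojlim_jH^i_\fm(R/\fa^j)$ is the Matlis dual of $H^{n-i}_\fa(R)$. The terms of these systems are artinian, so there are no higher limits. This gives the well known relations (see \cite{OG})
\begin{equation}\label{eqn-dual}
\begin{gathered}
0\to H^n_\fa(R)^\vee\to R\to\Gamma(\hU,\cO)\to H^{n-1}_\fa(R)^\vee\to0,\\
H^1(\hU,\cO)\cong H^{n-2}_\fa(R)^\vee.
\end{gathered}
\end{equation}
In particular, $\cd(R,\fa)\le n-3$ forces $Y$ to be connected.

\begin{thm}\label{thm-leff}
The following are equivalent:
\begin{enumerate}
\item $\opn{Leff}(U,Y)$ holds.
\item $\cd(R,\fa)\le n-3$ and $\pet(Y)=1$.
\item $Y$ is admissible and $\pet(Y)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). We have $\Gamma(\hU,\cO)=R$. Since $R$ is factorial, we also have $\opn{Pic}\hU=0$. We show that $H^1(\hU,\cO)=0$. This is clear for $\fa=0$, as $n\ge3$. Otherwise, take $0\ne g\in\fa$ and a \v{C}ech cocycle $\xi$. The multiplicative cocycle $\exp(g\xi)$ is a coboundary. Taking logarithmic derivatives, $\partial_1(g\xi)=0$ in cohomology. The same holds with $x_1g$ in place of $g$, so
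\[
g\xi=\partial_1(x_1g\xi)-x_1\partial_1(g\xi)=0
\]
in cohomology. The annihilator of $H^1(\hU,\cO)$ is thus a nonzero ideal stable under all $\partial_i$, so it is $R$. By (\ref{eqn-dual}), $\cd(R,\fa)\le n-3$. In particular $\dim R/\fa\ge3$.

The rest is Grothendieck's argument (\cite{SGA2}, Expos\'e X). A finite \'etale cover of $Y$ lifts to $\hU$. By $\opn{Leff}$, it extends to a finite \'etale cover of an open neighborhood $U'$ of $Y$. Every divisor of $\Spec R$ meets $Y$, so the complement of $U'$ has codimension at least $2$. By purity, the cover extends to $\Spec R$, and so it is trivial.

(2)$\Rightarrow$(3). For a minimal prime $\mathfrak{p}$ of $\fa$, we have $H_\fa^{\opn{ht}\mathfrak{p}}(R)\ne0$, so $\dim R/\mathfrak{p}\ge3$. Let $R'$ be the strict henselization of $R$ at a closed point of $Y$. It is regular of dimension $n-1$. Suppose that the punctured spectrum of $R'/\fa R'$ is the disjoint union of nonempty closed sets defined by $\mathfrak{b}$ and $\mathfrak{c}$. In the Mayer--Vietoris sequence
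\[
H^{n-2}_\fa(R')\to H^{n-1}_{\mathfrak{b}+\mathfrak{c}}(R')\to H^{n-1}_{\mathfrak{b}}(R')\oplus H^{n-1}_{\mathfrak{c}}(R'),
\]
the first term vanishes by flat base change, and the last by the Hartshorne--Lichtenbaum theorem. The middle term is nonzero, a contradiction.

(3)$\Rightarrow$(1). By Corollary \ref{cor-finite}(2), every vector bundle on $\hU$ is algebraizable. Let $F$ be a vector bundle on a neighborhood $U'$ of $Y$, and extend it to a reflexive $R$-module $N$. The complement of $U'$ has codimension at least $2$, so $\Gamma(U',F)=N$. By Theorem \ref{thm-main}, $\Gamma(\hU,\widehat F)=\opn{Hom}_{R[\Pi]}(R,N)=N$.
\end{proof}

\begin{cor}
If $\opn{depth}R/\fa\ge3$, then $Y$ is admissible. Hence $\opn{Leff}(U,Y)$ holds if and only if $\pet(Y)=1$.
\end{cor}
\begin{proof}
All components of $\Spec R/\fa$ have dimension at least $3$, and the local rings of $Y$ at closed points have depth at least $2$. A local ring of depth at least $2$ has connected punctured spectrum, by Hartshorne's connectedness theorem, and strict henselization preserves depth.
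\end{proof}

\begin{exa}\label{exa-ver}
Let $n=6$, and let $\fa$ be generated by the $2\times2$ minors of a generic symmetric $3\times3$ matrix. Then $R/\fa$ is the ring of invariants of $\CC[[a,b,c]]$ under $\pm1$, and $\pet(Y)=\mathbb{Z}/2$. This ring is Cohen--Macaulay of dimension $3$. In a regular local ring essentially of finite type over a field, a quotient of depth at least $3$ has $\cd\le n-3$, by \cite{DT}. By flat base change, $\cd(R,\fa)=3=n-3$.

So if the algebraization theorem of \cite{ST} held with cohomological dimension in place of the number of equations, every vector bundle on $\hU$ would be algebraizable. However, the sign character gives a line bundle $E$ which is not. By Corollary \ref{cor-finite}, every vector bundle on $\hU$ has the form $\widehat{N_0}\oplus(E\otimes\widehat{N_1})$.
\end{exa}

\end{document}
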